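\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\bad}{bad}

\title{Graphs without a rainbow tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H os--S\'os problem asks how many edges force a graph to contain every tree with $\ell$ edges. In its rainbow version there are $k$ graphs on the same $n$ vertices, and the edges of the tree have to come from distinct graphs. For all large $\ell$ and every $k\ge\ell$ we determine the edge density in each graph that forces all such rainbow trees. The extremal tree changes from the star to the balanced double star at $k\approx(2+\sqrt3)\ell$. We also prove, for all $n$, $k$ and $\ell$, the sharp bound $\frac{\ell-1}{2}\,n\max\{k,n-1\}$ on the total number of edges when some rainbow tree with $\ell$ edges is missing.
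\end{abstract}

\section{Introduction}\label{sec:intro}

One of the first results on Tur\'an numbers of bipartite graphs is the theorem of Erd\H os and Gallai~\cite{EG59} that a graph with $n$ vertices and more than $(\ell-1)n/2$ edges contains a path with $\ell$ edges. Erd\H os and S\'os~\cite{Erd64} conjectured that such a graph contains every tree with $\ell$ edges. This was confirmed in 2026 by a short counting argument found by an AI system, see~\cite{AB26,RS26}.\footnote{These two references are quoted from memory. No proof below relies on them.}

Tur\'an-type problems have several rainbow variants. One of them, introduced in~\cite{KMSV07}, concerns proper edge colorings. In the variant studied here we are given graphs $G_1,\ldots,G_k$ on a common set of $n$ vertices, and the edges of $G_c$ are said to have color $c$, so a pair of vertices may have many colors. A copy of a graph is \emph{rainbow} if its edges can be taken from pairwise different graphs $G_c$. One may ask how many edges in total force a rainbow copy, as Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV04} did. One may also ask how many edges in each color force it, which was answered for the triangle by Aharoni, DeVos, de la Maza, Montejano and \v S\'amal~\cite{ADMMS20}.

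For trees, the second question was solved by Babi\'nski and Grzesik~\cite{BG22} for the path with $3$ edges and every $k$. The threshold density is $\lceil k/2\rceil^{-2}$ for $k\le6$ and $\frac1{2k-1}$ for $k\ge7$. Antoniuk, Grzesik, Prorok and Ruci\'nski~\cite{AGPR26} solved it for the path with $4$ edges and $k\in\{5,6,9\}$. Im, Kim, Lee and Seo~\cite{IKLS23} considered all trees with $\ell$ edges, in the spirit of Erd\H os and S\'os. They showed that for $k=\ell$ the density forcing all of them is $\left(\frac{\ell-1}{\ell}\right)^2$, and for larger $k$ they proved the upper bound $\frac{\ell-1}{k}$.

We solve this rainbow Erd\H os--S\'os problem for large trees and any number of colors.

\begin{theorem}\label{thm:min}
There exists $\ell_0$ such that the following holds for all $k\ge\ell\ge\ell_0$. Let
\[ g(k,\ell)=\max\left\{\left(\frac{\ell-1}{k}\right)^2,\ \frac{s}{2k-s}\right\},\qquad\text{where } s=\left\lfloor\frac{\ell-1}{2}\right\rfloor.\]
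If each of the graphs $G_1,\ldots,G_k$ on a common set of $n$ vertices has more than $g(k,\ell)\frac{n^2}{2}+\ell^2k^\ell n$ edges, then there is a rainbow copy of every tree with $\ell$ edges. Moreover, the constant $g(k,\ell)$ is optimal for all such $k$ and $\ell$.
\end{theorem}

The first term is attained by the star and the second by the balanced double star. For odd $\ell$ the first term is larger exactly when $k<(2+\sqrt3)(\ell-1)$.

Our second theorem answers the question about the total number of edges, with no restriction on the parameters.

\begin{theorem}\label{thm:sum}
Let $T$ be a tree with $\ell\ge1$ edges. If graphs $G_1,\ldots,G_k$ on a common set of $n\ge2$ vertices contain no rainbow copy of $T$, then
\[\sum_{c=1}^k e(G_c)\le\frac{\ell-1}{2}\,n\max\{k,n-1\}.\]
For $2\le\ell\le k<n-1$ equality holds only if $\ell-1$ of the graphs are complete and the others are empty. For $k>n-1$ it holds only if all the graphs are the same.
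\end{theorem}

The bound is attained by $\ell-1$ complete graphs whenever $\ell-1\le k\le n-1$, and by $k$ copies of a disjoint union of cliques $K_\ell$ whenever $k\ge n-1$ and $\ell$ divides $n$. It was proved for the paths with $3$ and $4$ edges in~\cite{AGPR26}, and for fixed $k$ and large $n$ by Gerbner and Miao~\cite{GM25}. For $k\ge\binom n2+\ell$ a theorem in~\cite{KSSV04} reduces it to the uncolored problem.

In particular, for $k\ge n-1$ the original Erd\H os--S\'os condition $e(G_c)>(\ell-1)n/2$ in each color forces all rainbow trees with $\ell$ edges. Thus Theorem~\ref{thm:sum} contains the Erd\H os--S\'os theorem, and its proof is a colored version of the counting argument mentioned above. The proof of Theorem~\ref{thm:min} does not use that argument.

As in~\cite{BG22,IKLS23}, it is convenient to restate Theorem~\ref{thm:min} in a form in which vertices of the tree may coincide. This also removes the error term.

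\begin{definition}
For graphs $G_1,\ldots,G_k$ on a set $V$ of $n$ vertices let $C(u,v)$ be the set of colors of the pair $uv$, with $C(v,v)=\emptyset$. A \emph{rainbow image} of a tree $T$ is a map $\varphi\colon V(T)\to V$, not necessarily injective, together with an assignment of distinct colors to the edges of $T$ in which every edge $yz$ gets a color from $C(\varphi(y),\varphi(z))$. The \emph{density} of color $c$ is $d_c=2e(G_c)/n^2$.
\end{definition}

\begin{theorem}\label{thm:image}
There exists $\ell_0$ such that for all $k\ge\ell\ge\ell_0$ and every tree $T$ with $\ell$ edges, if $G_1,\ldots,G_k$ contain no rainbow image of $T$, then $\min_{c\in[k]}d_c\le g(k,\ell)$.
\end{theorem}

To deduce the bound in Theorem~\ref{thm:min}, choose a root of $T$. For an injective coloring $\chi\colon E(T)\to[k]$ and $z\in V(T)$, consider the subtree formed by $z$ and its descendants. Let $V(\chi,z)$ be the set of vertices to which $z$ is mapped in some image of this subtree colored by $\chi$. Whenever $z$ has a parent $y$ and some vertex $v$ sends at least one but at most $\ell$ edges of color $\chi(yz)$ to $V(\chi,z)$, remove these edges from $G_{\chi(yz)}$. The sets $V(\chi,z)$ can only shrink, so each triple $(v,\chi,z)$ is used at most once, and at most $\ell^2k^\ell n$ edges are removed.

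By Theorem~\ref{thm:image} a rainbow image of $T$, colored by some $\chi$, survives. Now embed $T$ from the root downwards, mapping each $z$ into $V(\chi,z)$. After the root is placed there are more than $\ell$ choices at every step, so the map can be made injective.

The constant $g(k,\ell)$ is optimal because of the following constructions, in which indices are taken modulo $k$.
\begin{itemize}[label=---]
\item Split $V$ into equal parts $V_1,\ldots,V_k$ and let $G_c$ be the clique on $V_{c+1}\cup\dots\cup V_{c+\ell-1}$. Each density tends to $\left(\frac{\ell-1}{k}\right)^2$. Every vertex sees only $\ell-1$ colors, so there is no rainbow star with $\ell$ edges.
\item Split $V$ into parts $V_1,\ldots,V_k$ of size $\frac{n}{2k-s}$ and a part $X$ of size $\frac{(k-s)n}{2k-s}$. Let $G_c$ consist of the clique on $V_{c+1}\cup\dots\cup V_{c+s}$ and all edges from this clique to $X$. Each density tends to $\frac{s}{2k-s}$. Every edge has an end that sees only $s$ colors, so there is no rainbow double star with centers of degrees $s+1$ and $\ell-s$.
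\end{itemize}
For $s=1$ the second construction is the one from~\cite{BG22}.

To prove Theorem~\ref{thm:image} we compare a hypothetical counterexample with a model containing both constructions. In Section~\ref{sec:general} we build the model and prove the claims needed in both cases of the proof. These cases are treated in Sections~\ref{sec:few} and~\ref{sec:many}. Theorem~\ref{thm:sum} is proved in Section~\ref{sec:sum}.

\section{General claims}\label{sec:general}

Let $d=g(k,\ell)$ and $t=\sqrt d$. Suppose that there is no rainbow image of $T$ and $d_c>d$ for every $c\in[k]$. We assume that $\ell$ is large. The symbols $O$, $\Omega$ and $o$ refer to $\ell\to\infty$ and are uniform in $k$, $n$, $T$ and the graphs. The definition of $d$ gives
\begin{equation}\label{eq:kd}
kd\ge t(\ell-1)\qquad\text{and}\qquad kd\ge s/2.
\end{equation}
We fix the parameters
\[q=\lceil\ell^{1/3}\rceil,\qquad b=2q^2,\qquad h=\lfloor\ell/100\rfloor,\qquad r=(\ell+2)/3,\]
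and note that $b=o(\ell)$. For $Y\subseteq V$ we write $\mu(Y)=|Y|/n$, and $\E$ denotes the average over one vertex or over an ordered pair of vertices. The set of colors seen by $v$ is $S_v=\bigcup_uC(u,v)$.

The classes of the bipartition of $T$ are denoted by $A$ and $B$, in whichever order is convenient. We build rainbow images step by step. If all neighbors of $z\in V(T)$ are mapped to $v$ and some $C(u,v)$ contains $\deg z$ unused colors, then we may map $z$ to $u$ and give these colors to the edges at $z$. We call this \emph{attaching $z$ at $v$}.

A \emph{block} at $v$ is a set of $b$ colors contained in some $C(u,v)$. For each $v$ fix a maximal family of disjoint blocks at $v$, and let $U_v$ be its union. By maximality,
\begin{equation}\label{eq:block}
|C(u,v)\setminus U_v|<b\qquad\text{for all }u,v\in V.
\end{equation}

\begin{claim}\label{cla:block}
If $F$ is a set of at most $2\ell$ colors and $|U_v\setminus F|\ge b$, then some $C(u,v)$ contains $q$ colors of $U_v\setminus F$.
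\end{claim}

\begin{proof}
Otherwise each block of the family has more than $b-q\ge q^2$ colors in $F$. Then there are at most $2\ell/q^2\le2q$ blocks, and $|U_v\setminus F|\le2q(q-1)<b$.
\end{proof}

Hence a vertex of degree at most $q$ whose neighbors are mapped to $v$ can be attached at $v$ as long as $U_v$ has $b$ unused colors. The next claim shows that most edges of $T$ can be handled in this way.

\begin{claim}\label{cla:indep}
Let $J$ be an independent set in $T$ consisting of vertices of degree at most $2$. There is an independent set $I\supseteq J$ of vertices of degree at most $q$ such that $T-I$ has at most $b+2|J|$ edges.
\end{claim}

\begin{proof}
Let $W$ consist of the neighbors of $J$ and the vertices of degree more than $q$. Then $W\cap J=\emptyset$ and $|W|\le2|J|+2\ell/q\le2|J|+b$. Root $T$ and, going downwards, put a vertex in $I$ exactly when it is not in $W$ and has no parent in $I$. The set $I$ is independent and contains $J$. The lower end of every edge of $T-I$ belongs to $W$.
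\end{proof}

If $|C(u,v)|\ge b+2|J|$, we can therefore map $A\setminus I$ to $u$, map $B\setminus I$ to $v$, and color $T-I$ from $C(u,v)$. We call this \emph{folding $T$ onto $(u,v)$ with the set $J$}. It then remains to attach the vertices of $I\cap B$ at $u$ and those of $I\cap A$ at $v$.

We split $V$ into the sets of \emph{rich}, \emph{poor} and \emph{middle} vertices:
\[X=\{v:|U_v|\ge\ell+b\},\qquad P=\{v:|U_v|<\ell/2+2b\},\qquad M=V\setminus(X\cup P).\]

\begin{claim}\label{cla:rich}
If $u\in X$ and $v\notin P$, then $|C(u,v)|<b$.
\end{claim}

\begin{proof}
Otherwise take $I$ from Claim~\ref{cla:indep} with $J=\emptyset$, name the classes so that $I\cap A$ meets at most $\ell/2$ edges, and fold $T$ onto $(u,v)$. We can attach all of $I\cap A$ at $v$, because at most $\ell/2+b$ colors are used up to the end of this stage. Then we can attach all of $I\cap B$ at $u$, which gives a rainbow image.
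\end{proof}

Claim~\ref{cla:rich} describes the graphs up to $O(b)$ colors on each pair. The next two claims give exact information about the vertices that resemble those in the two constructions.

A vertex $v\in X$ is a \emph{hub} if for every set $F$ of at most $\ell$ colors there is $u$ with $|C(u,v)\setminus F|\ge r$. Thus vertices of degree at most $r$ can always be attached at a hub.

\begin{claim}\label{cla:hub}
Let $u$ be a hub. If $v$ is a hub, then $C(u,v)=\emptyset$. If $|S_v|>s$, then $|C(u,v)|<r$.
\end{claim}

\begin{proof}
If all degrees in one class of $T$ are at most $r$, we map the other class to $u$ and attach the remaining vertices at $u$. So there are $y\in A$ and $z\in B$ of degree more than $r$, say with $\deg z\le\deg y$. Any three degrees in $T$ sum to at most $\ell+2=3r$, so all other vertices have degree less than $r$. Also $\deg y+\deg z\le\ell+1$, hence $\deg z\le s+1$.

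Suppose that $v$ is a hub and $C(u,v)\ne\emptyset$. Let $e$ be the edge at $z$ on the path to $y$, and let $T_y$ and $T_z$ be the components of $T-e$ containing $y$ and $z$. Map $A\cap V(T_y)$ to $u$, map $B\cap V(T_z)$ to $v$, and color $e$ from $C(u,v)$. All remaining vertices can be attached at $u$ or at $v$, a contradiction.

Suppose now that $|S_v|>s$ and $|C(u,v)|\ge r$. Each neighbor of $z$ that is neither a leaf nor $y$ has its own edge avoiding $y$ and $z$. Therefore $z$ has at most $\ell+2-\deg y-\deg z<r$ neighbors that are not leaves. Map $z$ to $v$, and map $A$, except the leaves adjacent to $z$, to $u$. Color the edges from $z$ to non-leaves from $C(u,v)$. Attach the leaves adjacent to $z$ at $v$, which is possible as $\deg z\le|S_v|$. Finally, attach $B\setminus\{z\}$ at $u$. This is again a rainbow image.
\end{proof}

A vertex $v\in M$ is \emph{strong} if $|U_v|\ge\ell-h+b$. A pair of strong vertices $u,v$ is \emph{saturated} if $|(U_u\cap U_v)\setminus C(u,v)|\le h$. A vertex $v$ is \emph{good} if it forms a saturated pair with some vertex $v'$ such that $|C(v,v')|\ge\ell/10$. We fix one such $v'$ for every good $v$. For a good vertex $v$ let $L_v$ be the union of $U_v$ and all sets $C(u,v)$ for which $u$ is good and the pair $u,v$ is saturated.

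\begin{claim}\label{cla:good}
If $v$ is good, then $|L_v|\le\ell-1$.
\end{claim}

\begin{proof}
Suppose that $|L_v|\ge\ell$. Since $b+4h\le\ell/10$, we can fold $T$ onto $(u,u')$ for every good $u$ and every set $J$ as in Claim~\ref{cla:indep} with $|J|\le2h$.

Assume first that one class, say $B$, contains a set $J$ of $h$ leaves. Fold $T$ onto $(v,v')$ with this set. The tree $T-J$ has $\ell-h$ edges and both $v$ and $v'$ are strong, so all of $I\setminus J$ can be attached. Then $J$ can be attached at $v$, because $|S_v|\ge|L_v|\ge\ell$.

We may thus assume that $T$ has fewer than $2h$ leaves. In a tree the degrees that are at least $3$ sum to at most three times the number of leaves. Hence
\begin{equation}\label{eq:deg2}
\text{fewer than $8h$ edges of $T$ have an end of degree different from $2$.}
\end{equation}

We show that $|U_u\cap U_{u'}|>\ell-4h$ for every good $u$. Suppose not, so that $U_u\setminus U_{u'}$ and $U_{u'}\setminus U_u$ have at least $3h+b$ colors each. By~\eqref{eq:deg2} both classes have at least $3h$ vertices of degree $2$, so there is an independent set $J$ with exactly $h$ such vertices in each class. Fold $T$ onto $(u,u')$ with this set. By~\eqref{eq:block} this uses fewer than $b$ colors of each of the two differences. Claim~\ref{cla:block} now lets us attach $J\cap B$ at $u$ with colors from $U_u\setminus U_{u'}$, and $J\cap A$ at $u'$ with colors from $U_{u'}\setminus U_u$. From then on at most $\ell-2h$ colors of $U_u$ are ever used, and likewise for $U_{u'}$. So the rest of $I$ can be attached, a contradiction.

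As the pair $u,u'$ is saturated, for every good $u$ we can fix a set $K_u\subseteq C(u,u')\cap U_u$ of exactly $\ell-5h$ colors. Our aim is to give $5h$ edges colors outside $K_v$ and to map all edges that remain uncolored to the pair $vv'$.

Choose $R\subseteq L_v\setminus K_v$ with $|R|=5h$, and let $R_1=R\cap U_v$. For $c\in R\setminus R_1$ fix a good vertex $u_c$ that forms a saturated pair with $v$ and has $c\in C(u_c,v)$. Put $c$ in $R_2$ if $|C(u_c,v)|\ge10h$, and in $R_3$ otherwise. Split each of the blocks forming $U_v$ into pairs of colors, and select the pairs that meet $R_1$. Then, for each $c\in R_2$ in turn, select a pair consisting of $c$ and a color of $C(u_c,v)$ that is neither in $R$ nor in an earlier pair. Fewer than $10h$ colors are excluded, so this is possible. We obtain at most $5h$ disjoint pairs which cover $R_1\cup R_2$ and avoid $R_3$, each contained in some $C(u,v)$. Let $F$ be the union of these pairs and $R_3$, so $|F|\le10h$.

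Let $z$ be a centroid of $T$, say $z\in A$, and map it to $v$. A \emph{branch} is a component of $T-z$ together with its edge to $z$. It has at most $(\ell+1)/2$ edges. Take a minimal family of branches with at least $|R_3|$ edges in total. It has at most $|R_3|$ members and at most $\ell/2+5h$ edges, so we can assign distinct colors $c\in R_3$ to its members. In the branch with color $c$, give this color to the edge at $z$, and map the other vertices alternately to $u_c$ and $u_c'$, starting with $u_c$. Color the other edges of the branch with unused colors from $K_{u_c}\setminus(U_v\cup F)$. Saturation gives $|U_{u_c}\cap U_v|<11h$, so this set has at least $\ell-26h\ge\ell/2+5h$ colors, which is enough.

The rest of the tree has at least $\ell/2-5h$ edges, so by~\eqref{eq:deg2} it contains at least $5h$ vertices of $B$ of degree $2$. Map its vertices in $A$ to $v$. For each selected pair of colors, attach one of these vertices of degree $2$ at $v$ using that pair. Map the remaining vertices of $B$ to $v'$. At least $|R_1|+|R_2|+|R_3|=5h$ edges now have colors outside $K_v$. Since $|K_v|=\ell-5h$, the uncolored edges can be colored from $K_v$, a contradiction.
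\end{proof}

We extend the definition of $L_v$ to all vertices as follows.
\begin{itemize}[nosep,label=---]
\item If $v\in M$ is not good, then $L_v$ is a subset of $U_v$ of size $\min\{|U_v|,\ell-1\}$.
\item If $|S_v|\le s$, which implies $v\in P$, then $L_v=S_v$.
\item For any other $v\in P$, the set $L_v$ is a subset of $U_v$ of size $\min\{|U_v|,s\}$.
\item If $v\in X$, then $L_v=\emptyset$.
\end{itemize}
Thus $|L_v|\le\ell-1$ on $M$ and $|L_v|\le s$ on $P$, and $|U_v\setminus L_v|\le2b$ on both sets. The \emph{model} is given by
\[C^*(u,v)=C^*(v,u)=\begin{cases}L_u\cap L_v&\text{if }u,v\notin X,\\ L_u&\text{if }u\in P,\ v\in X,\\ \emptyset&\text{if }u\notin P,\ v\in X.\end{cases}\]
By~\eqref{eq:block} and Claim~\ref{cla:rich}, every pair satisfies $|C(u,v)\setminus C^*(u,v)|\le6b$. Call a pair \emph{clean} if $C(u,v)\subseteq C^*(u,v)$, and let $\rho$ be the proportion of ordered pairs that are not clean.

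Let $x=\mu(X)$ and define $\alpha>0$ by $\alpha^2+2\alpha x=d$. Put $\gamma_v=d/\alpha$ for $v\in P$, $\gamma_v=t$ for $v\in M$, and $\gamma_v=0$ for $v\in X$. For a color $c$ let
\[p_c=\mu(\{v\in P:c\in L_v\}),\qquad m_c=\mu(\{v\in M:c\in L_v\}),\qquad\lambda_c=\frac{p_c}{\alpha}+\frac{m_c}{t}.\]
Then for every set $Y$ of colors
\begin{equation}\label{eq:lambda}
d\sum_{c\in Y}\lambda_c=\E_v\,\gamma_v|L_v\cap Y|.
\end{equation}
Let $Q=\{c:\lambda_c>2\}$. We define the \emph{load} of a vertex and the number of \emph{missing} colors by
\[\phi(v)=\gamma_v\left(|L_v|-\tfrac12|L_v\cap Q|\right),\qquad\mis(u,v)=|C^*(u,v)\setminus(C(u,v)\cup Q)|,\qquad\mis(v)=\E_u\mis(u,v).\]
Finally, let
\[\sigma=kd-\E\,\phi(v)+\tfrac13\,\E\mis(u,v).\]

\begin{claim}\label{cla:count}
We have $\sigma<6b\rho\le6b$. Moreover, $\E_v\,\gamma_v|L_v\cap Y|\ge d|Y|-6b$ for every set $Y$ of colors.
\end{claim}

\begin{proof}
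The density of color $c$ in the model is $D_c=(p_c+m_c)^2+2p_cx$. Write $p_c=\lambda_c\theta\alpha$ and $m_c=\lambda_c(1-\theta)t$ with $\theta\in[0,1]$. By convexity of the square,
\[D_c\le\max\{\lambda_c,\lambda_c^2\}\left(\theta\alpha^2+(1-\theta)t^2+2\theta\alpha x\right)=d\max\{\lambda_c,\lambda_c^2\}.\]
Let $\exc_c$ and $\mis_c$ be the proportions of ordered pairs with $c\in C(u,v)\setminus C^*(u,v)$ and with $c\in C^*(u,v)\setminus C(u,v)$, respectively. Then $d<d_c=D_c+\exc_c-\mis_c$ and $\sum_c\exc_c\le6b\rho$.

If $\lambda_c\le1$, this gives $\mis_c<d(\lambda_c-1)+\exc_c$. If $1\le\lambda_c\le2$, it gives $\mis_c<3d(\lambda_c-1)+\exc_c$. Therefore
\[d+\tfrac13\mis_c<d\lambda_c+\exc_c\quad\text{for }c\notin Q,\qquad\qquad d<\tfrac12d\lambda_c\quad\text{for }c\in Q.\]
Summing over all colors and using~\eqref{eq:lambda} we get $\sigma<6b\rho$. The same inequalities give $d\lambda_c>d-\exc_c$ for every $c$, and summing over $Y$ proves the second statement.
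\end{proof}

In each of the next two sections we show that
\begin{equation}\label{eq:goal}
\sigma\ge0\qquad\text{and}\qquad\rho=O(\sigma/\ell).
\end{equation}
Together with Claim~\ref{cla:count} this gives $0\le\sigma<O(b/\ell)\,\sigma$, which is impossible for large $\ell$.

\section{Few rich vertices}\label{sec:few}

Assume that $x\le t/2$. Then $\alpha>0.6t$, so $\gamma_v|L_v|\le\frac56t(\ell-1)$ for $v\in P$, while $\gamma_v|L_v|\le t(\ell-1)$ for $v\in M$. Let $w(v)=kd-\phi(v)$. By~\eqref{eq:kd} we have $w(v)\ge kd-t(\ell-1)\ge0$, so
\[\sigma=\E\,w(v)+\tfrac13\,\E\mis(v)\ge0.\]
Since $\sigma<6b$, we also get $t(\ell-1)>kd-6b\ge s/2-6b$, and hence $t>0.24$.

Call $v$ \emph{full} if $v\in M$ and $|L_v\setminus Q|\ge\ell-h/3$. Every full vertex is strong, because it is either good or satisfies $L_v\subseteq U_v$.

\begin{claim}\label{cla:full}
If $v$ is not full, then $w(v)=\Omega(\ell)$. If $u$ and $v$ are full and their pair is not saturated, then $\mis(u,v)=\Omega(\ell)$.
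\end{claim}

\begin{proof}
For $v\notin M$ we have $w(v)\ge t(\ell-1)/6$. If $v\in M$ is not full, then
\[\phi(v)=\tfrac t2\left(|L_v|+|L_v\setminus Q|\right)\le t(\ell-h/6),\]
so $w(v)\ge t(h/6-1)$. For a full vertex $v$, at most $2b+h/3$ colors of $U_v$ lie outside $L_v\setminus Q$. Thus a pair of full vertices that is not saturated has $\mis(u,v)>h-2(2b+h/3)=\Omega(\ell)$.
\end{proof}

In particular, as $\E\,w(v)<6b$, only $o(n)$ vertices are not full.

\begin{claim}\label{cla:notgood}
If $v$ is full but not good, then $\mis(v)=\Omega(\ell)$.
\end{claim}

\begin{proof}
Let $Y=L_v\setminus Q$. By Claim~\ref{cla:count}, $\E_u\,\gamma_u|L_u\cap Y|\ge t^2|Y|-6b$, and the vertices that are not full contribute $o(\ell)$ to this average. Therefore
\[\frac1n\sum_{u\text{ full}}|L_u\cap Y|\ge t|Y|-o(\ell)\ge0.23\ell.\]
So at least $0.03n$ full vertices $u$ satisfy $|L_u\cap Y|\ge\ell/5$. Take any such $u$. If the pair $u,v$ is saturated, then $|C(u,v)|<\ell/10$ because $v$ is not good, and so $\mis(u,v)\ge\ell/10$. Otherwise $\mis(u,v)=\Omega(\ell)$ by Claim~\ref{cla:full}.
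\end{proof}

By Claims~\ref{cla:full} and~\ref{cla:notgood} and Markov's inequality, all but an $O(\sigma/\ell)$ proportion of the vertices are both full and good. For the same reason, the pairs of full vertices that are not saturated form an $O(\sigma/\ell)$ proportion of all pairs. A saturated pair of good vertices is clean by the definition of $L_v$. This proves~\eqref{eq:goal} for $x\le t/2$.

\section{Many rich vertices}\label{sec:many}

Assume now that $x>t/2$. Note that $x<1$, since otherwise $\sigma=kd>6b$. Let $\beta=s/k\le\frac12$ and $a=\beta(1-x)$. Then
\begin{equation}\label{eq:a}
a^2+2ax=2a-\frac{2-\beta}{\beta}\,a^2\le\frac{\beta}{2-\beta}\le d,
\end{equation}
so $a\le\alpha$, that is, $s(1-x)\le k\alpha$. Consequently $\gamma_v|L_v|\le\frac{kd}{1-x}$ for $v\in P$, and the same holds for $v\in M$ by~\eqref{eq:kd}.

This time let $w(v)=\frac{kd}{1-x}-\phi(v)$ for $v\notin X$, and $w(v)=0$ for $v\in X$. Again $w(v)\ge0$ and
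\[\sigma=\E\,w(v)+\tfrac13\,\E\mis(v)\ge0.\]
In fact $w(v)\ge\frac12\gamma_v|L_v\cap Q|$, so~\eqref{eq:lambda} gives $d|Q|\le\sigma<6b$.

\begin{claim}\label{cla:middle}
Every $v\in M$ has $w(v)=\Omega(\ell)$. Moreover, $\ell\le0.28k$ and $0.1\le x\le0.9$.
\end{claim}

\begin{proof}
For $v\in M$ we have $w(v)\ge kd(1+x)-t(\ell-1)$. By~\eqref{eq:kd} this is at least $s/2-\ell/5$ if $t\le1/5$, and at least $kdx\ge s/20$ otherwise. This proves the first statement and shows that $\mu(M)=o(1)$. Hence
\[kd-6b<\E\,\phi(v)\le\frac{ds}{\alpha}(1-x)+o(\ell).\]
Since $kd\ge s/2$, we get $\alpha\le(1+o(1))a$, and so $d\le(1+o(1))(a^2+2ax)$.

As $d\ge4\beta^2$, it follows from~\eqref{eq:a} that $4\beta(2-\beta)\le1+o(1)$. Thus $\beta<0.135$ and $\ell\le2s+2\le0.28k$. As $d\ge\beta/2$, we also obtain $(1-x)(0.135+2x)\ge\frac12-o(1)$, which gives the bounds on $x$.
\end{proof}

\begin{claim}\label{cla:nothub}
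If $v\in X$ is not a hub, then $\mis(v)=\Omega(\ell)$.
\end{claim}

\begin{proof}
There is a set $F$ of at most $\ell$ colors such that $|C(u,v)\setminus F|<r$ for all $u$. Let $Y=[k]\setminus(F\cup Q)$. By Claims~\ref{cla:count} and~\ref{cla:middle},
\[\E_u\,\gamma_u|L_u\cap Y|\ge d|Y|-6b\ge0.72kd-12b.\]
The vertices of $M$ contribute $o(\ell)$ to this average, and $\gamma_u=d/\alpha$ on $P$. Therefore
\[\frac1n\sum_{u\in P}|L_u\cap Y|\ge0.71k\alpha\ge0.71s(1-x).\]
For $u\in P$ we have $\mis(u,v)\ge|L_u\cap Y|-r$. Thus $\mis(v)\ge(1-x)(0.71s-r)$, which is $\Omega(\ell)$ because $0.71/2>1/3$ and $x\le0.9$.
\end{proof}

It follows that only $o(n)$ rich vertices are not hubs, so there are at least $0.09n$ hubs.

\begin{claim}\label{cla:poor}
If $v\in P$ and $|S_v|>s$, then $w(v)+\mis(v)=\Omega(\ell)$.
\end{claim}

\begin{proof}
If $|L_v\setminus Q|\le0.8s$, then $\phi(v)\le0.9ds/\alpha\le0.9\frac{kd}{1-x}$, so $w(v)\ge0.1kd$. Otherwise Claim~\ref{cla:hub} gives $\mis(u,v)\ge0.8s-r$ for every hub $u$, so $\mis(v)\ge0.09(0.8s-r)=\Omega(\ell)$.
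\end{proof}

Let $Z$ consist of all hubs and all vertices with $|S_v|\le s$. By Claims~\ref{cla:middle}--\ref{cla:poor} and Markov's inequality, $\mu(V\setminus Z)=O(\sigma/\ell)$. Every pair inside $Z$ is clean, because there are no edges between hubs by Claim~\ref{cla:hub}, and $L_v=S_v$ for the other vertices of $Z$. This proves~\eqref{eq:goal} for $x>t/2$ and finishes the proof of Theorems~\ref{thm:image} and~\ref{thm:min}.

\section{The total number of edges}\label{sec:sum}

We now prove Theorem~\ref{thm:sum}; the notation of the previous three sections is no longer in force. Counting marked orderings of the vertices, and both operations on them used below, come from the proof of the Erd\H os--S\'os conjecture~\cite{AB26,RS26}. What we add is a color at every position of the ordering, so that a vertex and a color are spent together.

To prove the inequality we may add empty graphs, and so assume that $k\ge n-1$. A \emph{word} is a sequence
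\[W=v_0,\ (v_1,c_1),\ \ldots,\ (v_{n-1},c_{n-1}),\]
where $v_0,\ldots,v_{n-1}$ is an ordering of the vertices and $c_1,\ldots,c_{n-1}$ are distinct colors. The pairs $(v_i,c_i)$ are its \emph{letters}. Let $N$ be the number of words. A \emph{marked word} is a pair $(W,i)$ such that $v_0v_i\in E(G_{c_i})$. For each $i$, the triple $(v_0,v_i,c_i)$ takes each of its $n(n-1)k$ possible values equally often. So the number of marked words is
\begin{equation}\label{eq:marked}
\frac{2N}{nk}\sum_{c=1}^ke(G_c).
\end{equation}

Let $yz$ be an edge of a tree $T$. A marked word $(W,i)$ \emph{hosts} $(T,y,z)$ if there is a rainbow copy of $T$ that uses only vertices among $v_0,\ldots,v_i$ and colors among $c_1,\ldots,c_i$, in which $y$ is mapped to $v_0$, $z$ is mapped to $v_i$, and $yz$ has color $c_i$. This property depends only on $v_0$ and the first $i$ letters. Let $\bad(T,y,z)$ be the number of marked words that do not host $(T,y,z)$. Exchanging $v_0$ with $v_i$, while leaving all colors in place, is an involution on marked words. It shows that $\bad(T,y,z)=\bad(T,z,y)$.

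\begin{claim}\label{cla:words}
For every tree $T$ and every edge $yz$ of $T$ we have $\bad(T,y,z)\le(e(T)-1)N$.
\end{claim}

\begin{proof}
We use induction on $e(T)$. Every marked word hosts a single edge, so let $e(T)\ge2$. By symmetry we may assume that $y$ has a neighbor $z'\ne z$. Split $T$ into two subtrees $T_1$ and $T_2$ that share only the vertex $y$, with $yz'$ in $T_1$ and $yz$ in $T_2$. For a word $W$ let $j(W)$ be the least $j$ such that $(W,j)$ is marked and hosts $(T_1,y,z')$, with $j(W)=\infty$ if there is none. At most $\bad(T_1,y,z')+N$ marked words $(W,i)$ satisfy $i\le j(W)$.

Consider a marked word $(W,i)$ with $i>j=j(W)$ that does not host $(T,y,z)$. Write $W=v_0W_1W_2W_3$, where $W_1$ has $j$ letters and $W_1W_2$ has $i$ letters, and let $W'=v_0W_2W_1W_3$. Then $(W',i-j)$ is a marked word. It does not host $(T_2,y,z)$. Indeed, such a copy of $T_2$ and the copy of $T_1$ hosted by $(W,j)$ would have only the vertex $v_0$ and no color in common, so $(W,i)$ would host $(T,y,z)$.

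The map $(W,i)\mapsto(W',i-j)$ is injective. Its value determines $v_0$, $W_2$ and $W_1W_3$, and $W_1$ is the shortest initial segment of $W_1W_3$ which, placed after $v_0$, ends at a marked position and hosts $(T_1,y,z')$. Hence
\[\bad(T,y,z)\le\bad(T_1,y,z')+N+\bad(T_2,y,z)\le\bigl(e(T_1)+e(T_2)-1\bigr)N.\qedhere\]
\end{proof}

If there is no rainbow copy of $T$, then no marked word hosts it. By Claim~\ref{cla:words} the quantity~\eqref{eq:marked} is then at most $(\ell-1)N$, which is the required inequality.

Suppose now that equality holds. Following~\cite{KSSV04}, let $H_j$ be the graph of pairs that have at least $j$ colors, so $\sum_je(H_j)=\sum_ce(G_c)$. No copy of $T$ has its $j$-th edge in $H_j$ for all $j\in[\ell]$, since such a copy could be colored greedily. Thus $H_1,\ldots,H_k$ contain no rainbow $T$, and for $k\ge\ell$ this remains true after adding another copy of $H_\ell$.

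If $k>n-1$, the inequality for $H_1,\ldots,H_{k-1}$ gives $e(H_k)\ge(\ell-1)n/2$. So the smallest of the nested graphs $H_j$ has at least the average number of edges. Hence $H_1=H_k$ and all graphs $G_c$ are the same.

If $2\le\ell\le k<n-1$, the inequality for $H_1,\ldots,H_k,H_\ell$ shows that $H_\ell$ is empty. So every pair has exactly $\ell-1$ colors. If two pairs with a common vertex had different sets of colors, then any copy of $T$ containing both would be rainbow by Hall's theorem. Therefore all pairs have the same $\ell-1$ colors, which finishes the proof of Theorem~\ref{thm:sum}.

\section{Conclusion}

Theorem~\ref{thm:min} is proved only for large $\ell$, and some restriction on $\ell$ is necessary. The formula is correct for $\ell=3$ by~\cite{BG22} and the easy bound for stars, but it fails for $\ell=4$ and large $k$. To see this, take the second construction with $s=1$ and $k-1$ colors, and make $X$ a clique in the last color. There is no rainbow path with $4$ edges, and every color has density at least $\frac1{2k-3}-o(1)$. We do not know whether the formula holds for all $\ell\ge5$.

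Theorem~\ref{thm:min} also gives the threshold of each single tree with $\ell\ge\ell_0$ edges for $k=2(\ell-1)$ and $k=3(\ell-1)$. It equals $\frac14$ and $\frac19$, respectively, as shown by two or three disjoint cliques carrying $\ell-1$ colors each. For general $k$ the threshold depends on the tree, and for paths, which were asked about in~\cite{BG22}, the theorem gives only an upper bound.

Finally, one may ask for the least $k$ such that more than $(\ell-1)n/2$ edges in each color force all rainbow trees with $\ell$ edges. By Theorem~\ref{thm:sum} it is at most $n-1$. For $\ell\ge3$ the second construction with $|V_i|=4$ shows that it exceeds $n/8$. It would be interesting to find the right constant.

\begin{thebibliography}{99}
\bibitem{AB26} T. Adamczewski, T. F. Bloom, \emph{FrontierMath Erd\H os}, preprint, 2026.
\bibitem{ADMMS20} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano, R. \v S\'amal, \emph{A rainbow version of Mantel's theorem}, Adv. Comb. 2020:2, 12 pp.
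\bibitem{AGPR26} S. Antoniuk, A. Grzesik, M. Prorok, A. Ruci\'nski, \emph{Rainbow Tur\'an numbers for paths of length four}, arXiv:2608.25079.
\bibitem{BG22} S. Babi\'nski, A. Grzesik, \emph{Graphs without a rainbow path of length 3}, arXiv:2211.02308.
\bibitem{Erd64} P. Erd\H os, \emph{Extremal problems in graph theory}, in: Theory of Graphs and its Applications (Smolenice, 1963), Prague, 1964, 29--36.
\bibitem{EG59} P. Erd\H os, T. Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. 10 (1959), 337--356.
\bibitem{GM25} D. Gerbner, S. Miao, \emph{Rainbow Tur\'an problems for a matching and any other graph}, arXiv:2505.14386.
\bibitem{IKLS23} S. Im, J. Kim, H. Lee, H. Seo, \emph{On rainbow Tur\'an densities of trees}, arXiv:2312.15956.
\bibitem{KMSV07} P. Keevash, D. Mubayi, B. Sudakov, J. Verstra\"ete, \emph{Rainbow Tur\'an problems}, Combin. Probab. Comput. 16 (2007), 109--126.
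\bibitem{KSSV04} P. Keevash, M. Saks, B. Sudakov, J. Verstra\"ete, \emph{Multicolour Tur\'an problems}, Adv. in Appl. Math. 33 (2004), 238--262.
\bibitem{RS26} O. Riordan, A. Scott, \emph{A short proof of the Erd\H os--S\'os conjecture}, preprint, 2026.
\end{thebibliography}

\end{document}
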